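\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}{Corollary}[theorem]
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{A local form of Hack's law for Howard's drainage network\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hack's law relates the length $L$ of a stream to the area $A$ of its basin. For Howard's drainage network on $\Z^2$, Roy, Saha and Sarkar [\textit{Ann. Appl. Probab.} \textbf{26} (2016) 1807--1836] proved that $(L,A^{2/3})$ has a regularly varying tail. We prove a local limit theorem for $\P(L=n,A=a)$ on $\Z^d$, for every $d\ge2$ and every density $0<p<1$ of sources. It gives the limit law and all moments of the length of a basin of exactly prescribed area. In particular, $\E[L\mid A=a]$ is asymptotic to a constant multiple of $a^{2/3}$ for $d=2$, of $\sqrt{a\log a}$ for $d=3$, and of $\sqrt a$ for $d\ge4$. The main tools are a rate equation for dependent coalescing paths with immigration and a contraction estimate that is uniform over all cross-sections of the basin.
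\end{abstract}

\section{Introduction}

From measurements on streams in Virginia and Maryland, Hack \cite{H57} found that the length of the main stream of a basin grows like a power of the basin's area, with exponent close to $0.6$. Basins of equal area have streams of quite different lengths, so the law is a statistical one. Dodds and Rothman \cite{DR01} formulate it through the conditional distribution of the length given the area, which should have a fixed shape on a scale set by the area. In this paper we prove Hack's law in that form for Howard's model, in every dimension.

Informally, each vertex of $\Z^d$ is a source with probability $p$, and water runs from a source to the nearest source on the next level. Gangopadhyay, Roy and Sarkar \cite{GRS04} showed that the resulting network is one tree for $d=2,3$, that it has infinitely many trees for $d\ge4$, and that all basins are finite.

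For the formal description, fix $d\ge2$ and $0<p<1$, and put $D=d-1$. A vertex $(x,t)\in\Z^D\times\Z$ has \emph{site} $x$ and \emph{level} $t$, and $|x|$ is the $\ell^1$ norm. Each vertex is open with probability $p$ and closed otherwise. Each vertex $(x,t)$ also carries an \emph{ordering} of $\Z^D$, which lists the sites by increasing distance from $x$, each sphere in uniformly random order. All these choices are independent. Let $h_t(x)$ be the first site $z$ in the ordering at $(x,t)$ for which $(z,t+1)$ is open. The \emph{path} from $(x,t)$ moves to $(h_t(x),t+1)$ and continues by the same rule. It is defined whether or not $(x,t)$ is open. Let $C_k$ be the set of open vertices on level $-k$ whose path passes through the origin. The length and the area of the basin of the origin are
\[
L:=\inf\{k\ge0:C_k=\varnothing\},\qquad A:=\sum_{k\ge0}\#C_k .
\]
Let $\gamma^2$ be the variance of one coordinate of $h_0(0)$. Let $I_0^+$ and $M_0^+$ be the area and the maximum of the standard Brownian excursion. After a change of variables, Theorems 1.2 and 1.4 of Roy, Saha and Sarkar \cite{RSS16} give the following.

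\begin{theorem}[\cite{RSS16}]\label{thm:RSS}
Let $d=2$. For $0<t_1<t_2\le\infty$ and bounded continuous $\varphi$,
\[
\sqrt n\,\E\bigl[\varphi(A/n^{3/2});\,t_1n<L\le t_2n\bigr]\to
\frac1{2\gamma\sqrt\pi}\int_{t_1}^{t_2}t^{-3/2}\,\E\varphi\bigl(\sqrt2\,p\gamma\,t^{3/2}I_0^+\bigr)\,dt .
\]
\end{theorem}

This identifies the exponent $2/3$. It averages over macroscopic ranges of $L$ and $A$, however, so it does not describe a basin of given length or given area. Its proof uses the Brownian web and is confined to the plane.

To state our results, set
\[
b_n:=\begin{cases}\sqrt n,&d=2,\\ n/(1+\log n),&d=3,\\ n,&d\ge4.\end{cases}
\]
For $d\ge3$, Lemma \ref{lem:mom} shows that $\beta:=\lim_n\Var(\#C_n)/(p^2b_n)$ exists in $(0,\infty)$, and that $\beta=4\pi\gamma^2$ when $d=3$. Define an area scale $\alpha_n$, a random variable $Y$ and an exponent $H$ by
\[
\begin{array}{llll}
d=2:\quad&\alpha_n:=2\sqrt\pi\,p\gamma\,nb_n,\quad&Y:=I_0^+/\sqrt{2\pi},\quad&H:=2/3;\\[3pt]
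d\ge3:&\alpha_n:=\tfrac12p\beta\,nb_n,&Y:=2(M_0^+)^2/\pi^2,\quad&H:=1/2.
\end{array}
\]
In both cases $Y$ has a continuous density $f$. For $d\ge3$ we have $\E e^{-\kappa Y}=\kappa/\sinh^2\sqrt\kappa$ and $\E Y^{1/2}=\pi^{-1/2}$ (see Biane, Pitman and Yor \cite{BPY01}). The length scale that goes with area $a>0$ is $\ell(a):=\min\{n\ge1:\alpha_n\ge a\}$.

Our first result concerns basins of a given length.

\begin{theorem}\label{thm:L}
Let $d\ge2$. As $n\to\infty$, we have $\P(L=n)\sim p/\alpha_n$, and the conditional law of $A/\alpha_n$ given $L=n$ converges to the law of $Y$.
\end{theorem}

The main result prescribes the area as well.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $k\ge0$, and write $x=a/\alpha_n$. Then
\begin{equation}\label{eq:llt}
\lim_{n\to\infty}\ \sup_{a\ge1}\ (x^k+x^{-k})\,\bigl|\alpha_n^2\,\P(L=n,A=a)-pf(x)\bigr|=0 .
\end{equation}
Moreover, there is a constant $C=C(d,p,k)$ such that, for all integers $n,a\ge1$,
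\begin{equation}\label{eq:unif}
\P(L=n,A=a)\le C\alpha_n^{-2}\min\{x^k,x^{-k}\}.
\end{equation}
\end{theorem}

Summing over $n$ gives Hack's law in conditional form.

\begin{cor}\label{cor:hack}
Let $d\ge2$. As $a\to\infty$:
\begin{enumerate}
\item[(i)] $\P(A=a)\sim pH\,\E[Y^{1-H}]\,\ell(a)/a^2$;
\item[(ii)] if $\varphi$ is continuous on $(0,\infty)$ and $\varphi(t)=O(t^s+t^{-s})$ for some $s$, then
\[
\E\bigl[\varphi(L/\ell(a))\mid A=a\bigr]\to\frac{\E[Y^{1-H}\varphi(Y^{-H})]}{\E[Y^{1-H}]} .
\]
\end{enumerate}
In particular,
\begin{equation}\label{eq:hack}
\E[L\mid A=a]\sim
\begin{cases}
\dfrac{\E[(I_0^+)^{-1/3}]}{\E[(I_0^+)^{1/3}]}\Bigl(\dfrac a{\sqrt2\,p\gamma}\Bigr)^{2/3},&d=2,\\[10pt]
\sqrt{a\log a/(4p\gamma^2)},&d=3,\\[4pt]
\sqrt{2\pi a/(p\beta)},&d\ge4.
\end{cases}
\end{equation}
\end{cor}

We have no closed form for $\beta$ when $d\ge4$. We do not treat the maximal width of the basin, which is also studied in \cite{RSS16}.

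For Howard's model with $d=2$, Saha \cite{S17} found the scaling limit of the basin as a metric tree, conditioned on $L\ge n$. He points out that Nguyen \cite{N90} could condition on $L=n$ in Scheidegger's model because its paths are independent until they meet, which fails in Howard's model. The width of a planar Scheidegger basin is a random walk excursion, and local limit theorems for the area of such excursions were proved by Denisov, Kolb and Wachtel \cite{DKW15} (see also Carmona and P\'etr\'elis \cite{CP17}). For independent coalescing walks in two or more space dimensions, Bramson and Griffeath \cite{BG80} found the tail of $L$, and Bramson, Cox and Le Gall \cite{BCL01} obtained super-Brownian limits of the dual clusters. The orders $a^{-4/3}$, $a^{-3/2}\sqrt{\log a}$ and $a^{-3/2}$ in Corollary \ref{cor:hack}(i) match those found in the physics literature on aggregation with injection \cite{TNT88,CRZ05}.

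Section \ref{sec:paths} controls the dependence between paths. In Section \ref{sec:L} we prove Theorem \ref{thm:L}. For $d\ge3$ we follow the rate equation method of van den Berg and Kesten \cite{BK00}, which Lukins, Tribe and Zaboronski \cite{LTZ17} extended to two space dimensions. We add immigration in order to record the area. The negative correlation used in \cite{LTZ17} is replaced by an inequality whose error term is the collision rate itself. For $d=2$ we prove a smoothness estimate in $n$ and combine it with Theorem \ref{thm:RSS}. Section \ref{sec:A} contains the step from an exact length to an exact area. There we show that, at frequency $\theta$, the characteristic function of the area loses a constant factor over each stretch of levels of length of order $\ell(1/|\theta|)$, whatever the current cross-section of the basin.

Below, $c$ and $C$ are positive constants that depend on $d$ and $p$ and may change from line to line. The sequence $b_n$ increases, $b_n/n$ does not increase, $b_{Mn}\ge c\sqrt M\,b_n$ for $M\ge1$, and $\sum_{t\le n}b_t/t\le Cb_n$. For $d\ge3$ we also have $b_{\lfloor tn\rfloor}\sim tb_n$ for each $t>0$.

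\section{The ancestor process and interacting paths}\label{sec:paths}

\subsection{The ancestor process}\label{sec:anc}

\emph{Layer} $t$ consists of the orderings on level $t$ and the states on level $t+1$. It determines $h_t$, and the layers are i.i.d. We write $h$ for a generic copy of $h_t$. The step law $q(z):=\P(h(0)=z)$ is symmetric and strictly positive, and it has exponential tails. Let $q_n$ be its $n$-fold convolution.

For finite $B\subset\Z^D$, define
\[
\xi_0^B:=B,\qquad \xi^B_{k+1}:=h_{-k-1}^{-1}(\xi_k^B),\qquad
A_k(B):=\sum_{j<k}\#\{x\in\xi_j^B:(x,-j)\text{ is open}\}.
\]
The pair $(\xi_k^B,A_k(B))$ depends only on layers $-1,\dots,-k$ and is a Markov chain. Put $A(B):=\lim_kA_k(B)$ and $L(B):=\sup\{k:\xi_k^B\ne\varnothing\}$, with $L(\varnothing):=0$. A site has a preimage exactly when it is open, so $A=A(\{0\})$ and $L=L(\{0\})$. Write
\[
Z_k:=\#\xi_k^{\{0\}},\qquad\rho_k:=\P(Z_k>0)=\P(L\ge k).
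\]
Disjoint sets have disjoint preimages. Hence $\#\xi^B_k$ and $A_k(B)$ are additive in $B$, while $L(B)$ is the maximum of $L(\{x\})$ over $x\in B$. Since $\E Z_1=\sum_xq(x)=1$, the process $\#\xi_k^B$ is a martingale. For $k\ge1$ we get
\begin{equation}\label{eq:add}
\E A_k(B)=pk\,\#B,\qquad\P(\xi_k^B\neq\varnothing)\le\rho_k\,\#B,\qquad\P(L(B)=k)\le\P(L=k)\,\#B .
\end{equation}
By Minkowski's inequality, $\|Z_1\|_k\le\sum_xq(x)^{1/k}<\infty$ for every $k\ge1$.

When $d=2$, the map $h$ is nondecreasing. With $\hat h(x):=\max\{y:h(y)\le x\}$, the preimage of the integer interval $(x,x']$ is $(\hat h(x),\hat h(x')]$. This is a version of the dual process of \cite{RSS16}. As $\P(\hat h(0)\ge y)=\P(h(y)\le0)$, each end of the interval performs a random walk with step law $q$. The value $\hat h(x)$ depends only on the part of the layer from the last open site $\le x$ to the first open site $>x$. So the two steps can be coupled with independent steps, with failure probability at most $Ce^{-c(x'-x)}$.

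\subsection{Touching paths}

A path at $(x,t)$ \emph{inspects} the sites in its ordering up to and including $h_t(x)$. The length of this list is geometric with parameter $p$. Two paths \emph{touch} in layer $t$ if they inspect a common site in that layer.

\begin{lemma}\label{lem:touch}
\begin{enumerate}
\item[(i)] Start two finite families of paths on the same level and run them for $n$ layers. On the event that no path of one family touches a path of the other, the joint law of the inspected lists is the same as when the two families use independent environments.
\item[(ii)] In one layer, $\P(x\text{ and }y\text{ touch})\le p^{-1}\P(h(x)=h(y))$.
\item[(iii)] $g(v,w):=\P(0\text{ and }v\text{ touch},\ h(v)-h(0)=w)\le Ce^{-c(|v|+|w|)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The event that a path inspects a prescribed list concerns only the ordering at its current vertex and the states of the listed sites. For families that do not touch, these events involve disjoint sets of variables. This proves (i).

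The event that $x$ and $y$ both inspect $z$ is independent of the state of $z$. Its intersection with $\{z\text{ open}\}$ is $\{h(x)=h(y)=z\}$. Summing over $z$ proves (ii).

If $0$ and $v$ touch, then $|v|\le|h(0)|+|h(v)-v|$, and $|h(v)-h(0)|$ is at most twice this sum. This proves (iii).
\end{proof}

Let $X^x_t$ be the site on level $t$ of the path from $(x,0)$, and let $\tau_y:=\inf\{t\ge0:X_t^0=X_t^y\}$. For $y\neq0$, let $\sigma_y-1$ be the first layer in which these two paths touch. Let $T_y$ be the hitting time of $0$ for a random walk with step law $q_2$ started at $y$. Parts (ii) and (i) of the lemma give, in turn,
\begin{equation}\label{eq:compare}
\P(\tau_y\le n)\ge p\,\P(\sigma_y\le n)\ge p\,\P(T_y\le n),\qquad y\ne0 .
\end{equation}

We need some standard random walk estimates (see \cite{LL10}). The characteristic function of $q$ satisfies $\hat q(\omega)^2\le1-c|\omega|^2$ on $[-\pi,\pi]^D$, and $q_n\le Cn^{-D/2}$. The function $G_n:=\sum_{j=0}^nq_{2j}$ satisfies $G_n(0)\asymp n/b_n$ and $G_n(0)-G_n(y)\le C|y|^2$, and $G_n(y)\ge cn^{1-D/2}$ for $|y|\le D\sqrt n$. Since $\P(T_y\le n)\ge G_n(y)/G_n(0)$, for $n\ge1$ we obtain
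\begin{equation}\label{eq:rw}
\P(T_y\ge n)\le C|y|^2\,\frac{b_n}n\quad\text{for all }y,\qquad
\P(T_y\le n)\ge c\,b_nn^{-D/2}\quad\text{for }|y|\le D\sqrt n .
\end{equation}
For $D=2$, the expected range $\sum_y\P(T_y\le n)$ is asymptotic to $n/G_n(0)\sim4\pi\gamma^2b_n$ (see \cite{JP72}).

\subsection{Moments and survival}

By translation invariance,
\begin{equation}\label{eq:Vn}
V_n:=\Var Z_n=\sum_{y\ne0}\P(\tau_y\le n),\qquad \E Z_n^3=\sum_{y,z}\P(\tau_y\le n,\tau_z\le n).
\end{equation}
Note also that $\Var(\#C_n)=p^2V_n+p(1-p)$.

\begin{lemma}\label{lem:mom}
For each integer $k\ge1$, we have $\E Z_n^k\le C(k)\,b_n^{k-1}$ for all $n\ge1$. If $d\ge3$, then $V_n/b_n\to\beta\in(0,\infty)$, and $\beta=4\pi\gamma^2$ for $d=3$.
\end{lemma}

\begin{proof}
Let $\mu_t(v):=\sum_{y\ne0}\P(\sigma_y>t,\ X^y_t-X^0_t=v)$. Lemma \ref{lem:touch}(i), time reversal and \eqref{eq:rw} give
\begin{equation}\label{eq:mu}
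\mu_t(v)\le\P(T_v>t)\le C|v|^2\,\frac{b_{t+1}}{t+1}.
\end{equation}
In particular $\mu_1\le\one_{\{v\ne0\}}=\mu_0$. Since $\mu_{t+1}$ is obtained from $\mu_t$ by a fixed nonnegative kernel, $\mu_t$ decreases in $t$.

The moment $\E Z_n^k$ is the sum, over $k$ starting sites, of the probability that all $k$ paths are at $0$ on level $n$. Tuples with a repeated site contribute at most $\binom k2\E Z_n^{k-1}$. For the other tuples, let $t<n$ be the first layer in which two of the paths touch. At the cost of a factor $\binom k2$, these are paths $1$ and $2$. The probability of reaching sites $x_1,\dots,x_k$ on level $t$ without any touching, summed over starting sites, is at most $\mu_t(x_1-x_2)$ by Lemma \ref{lem:touch}(i).

Now fix the sites $z_2,\dots,z_k$ of paths $2,\dots,k$ on level $t+1$. Summing over $x_1,\dots,x_k$ gives at most
\[
\sum_{x_1,x_2}\mu_t(x_1-x_2)\,\E\Bigl[\prod_{i\ge3}\#h^{-1}(z_i);\ x_1\text{ and }x_2\text{ touch},\ h(x_2)=z_2\Bigr]\le C(k)\frac{b_{t+1}}{t+1}.
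\]
Here we used H\"older's inequality, \eqref{eq:mu}, and the bound $Ce^{-c(|x_1-x_2|+|x_2-z_2|)}$ on the probability of the event. Paths $2,\dots,k$ must still reach $(0,n)$. Summed over $z_2,\dots,z_k$, the probability of this is $\E Z_{n-t-1}^{k-1}\le\E Z_n^{k-1}$. Hence $\E Z_n^k\le C(k)\,b_n\E Z_n^{k-1}$, and the first claim follows by induction.

For the second claim, decompose at the first touch:
\begin{equation}\label{eq:first}
V_n=\sum_{t<n}\sum_{v,w}\mu_t(v)\,g(v,w)\,\P(\tau_w<n-t).
\end{equation}
If $d\ge4$, then $V_n/n$ converges by Lemma \ref{lem:touch}(iii) and dominated convergence. The limit is positive by \eqref{eq:compare} and \eqref{eq:rw}.

If $d=3$, recurrence and \eqref{eq:compare} give $\P(\tau_w<\infty)\ge p$ for all $w$. The Markov property then gives $\tau_w<\infty$ almost surely. By \eqref{eq:mu} and Lemma \ref{lem:touch}(iii), replacing the last factor in \eqref{eq:first} by $1$ changes the sum by $o(b_n)$. Thus $V_n=\sum_{y\ne0}\P(\sigma_y\le n)+o(b_n)$. The same argument applies to two paths in independent environments, for which $\sigma_y$ has the same law. Therefore $V_n=\sum_{y\ne0}\P(T_y\le n)+o(b_n)\sim4\pi\gamma^2b_n$.
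\end{proof}

\begin{lemma}\label{lem:surv}
For $n\ge1$, we have $c/b_n\le\rho_n\le C/b_n$.
\end{lemma}

\begin{proof}
The lower bound follows from $\rho_n\ge1/\E Z_n^2$. For $d=2$ the upper bound is contained in Theorem \ref{thm:RSS}. For $d\ge3$ we adapt the block argument of Bramson and Griffeath \cite{BG80}.

The set $\{X_n^x:x\in\Z^D\}$ has density $\rho_n$. Tile $\Z^D$ by cubes of side $R=\lceil(2/\rho_n)^{1/D}\rceil$. In each cube, pair off the points of this set by a fixed rule, leaving at most one unpaired. The pairs have density at least $\rho_n/4$. By \eqref{eq:compare} and \eqref{eq:rw}, each pair merges within $R^2$ steps with probability at least $cb_{R^2}R^{-D}\ge c\rho_nb_{R^2}$. Discarding one member of each merging pair does not change the image of the set on level $n+R^2$. By mass transport, $\rho_{n+R^2}\le\rho_n-c\rho_n^2b_{R^2}$, and so
\[
1/\rho_{n+R^2}\ge1/\rho_n+c\,b_{R^2}.
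\]
The lower bound gives $R^2\le Cb_n^{2/D}\le Cn$. Iterating from $n=1$ and using subadditivity of $b$, we get $1/\rho_{n_i}\ge cb_{n_i}$ along a sequence with $n_i<n_{i+1}\le Cn_i$. Monotonicity of $\rho$ extends this to all $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:L}}\label{sec:L}

It suffices to show that, for every $\kappa\ge0$,
\begin{equation}\label{eq:laplace}
\alpha_n\,\E\bigl[e^{-\kappa A/\alpha_n};L=n\bigr]\to p\,\E e^{-\kappa Y}.
\end{equation}

\subsection{The case $d\ge3$}

Fix $\lambda\ge0$. Give each vertex an independent coin with success probability $1-e^{-\lambda}$, and call the vertex \emph{marked} if it is open and its coin succeeds. Define sets of \emph{particles} by
\[
\eta_0:=\Z^D,\qquad\eta_{t+1}:=h_t(\eta_t)\cup\{x:(x,t+1)\text{ is marked}\}.
\]
Then $\eta_t$ is independent of layers $t,t+1,\dots$. The vertex $(0,n)$ carries no particle exactly when its basin has length less than $n$ and contains no mark. So the density $u_n:=\P(0\in\eta_n)$ satisfies
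\begin{equation}\label{eq:dual}
u_n=1-\E[e^{-\lambda A};L<n],\qquad u_n-u_{n+1}=\E[e^{-\lambda A};L=n].
\end{equation}
Fix $\Lambda<\infty$. Throughout this subsection we assume $\lambda nb_n\le\Lambda$. Constants may depend on $\Lambda$, and all error terms are uniform in such $\lambda$. By \eqref{eq:add} and Lemma \ref{lem:surv},
\begin{equation}\label{eq:ubound}
c/b_n\le\rho_n\le u_n\le\rho_n+\lambda pn\le C/b_n .
\end{equation}
The convergence \eqref{eq:laplace} is a consequence of the following rate equation.

\begin{prop}\label{prop:rate}
As $n\to\infty$,
\[
u_n-u_{n+1}=\frac{\beta b_n}{2n}\,u_n^2-p\lambda+o\Bigl(\frac1{nb_n}\Bigr).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:L} for $d\ge3$]
Take $\lambda=\kappa/\alpha_n$ and $U_n(t):=\frac12\beta b_nu_{\lfloor nt\rfloor}$. Locally uniformly in $t\in(0,1]$, the proposition gives
\[
n\bigl(U_n(t)-U_n(t+1/n)\bigr)=U_n(t)^2-\kappa+o(1).
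\]
By \eqref{eq:ubound}, every subsequence has a further subsequence converging locally uniformly to a solution of $U'=\kappa-U^2$ with $U(t)\ge c/t$. The function $1/U$ solves $y'=1-\kappa y^2$ with $y(0+)=0$. Hence $U(t)=\sqrt\kappa\coth(\sqrt\kappa\,t)$, read as $1/t$ when $\kappa=0$. By \eqref{eq:dual}, the left side of \eqref{eq:laplace} tends to $p(U(1)^2-\kappa)=p\kappa/\sinh^2\sqrt\kappa$.
\end{proof}

We prove Proposition \ref{prop:rate} through three lemmas. Put
\[
N_n:=\#\{x\in\eta_n:h_n(x)=0\},\qquad K_n:=\E[N_n(N_n-1)],\qquad\Pi_n(y):=\P(0,y\in\eta_n).
\]
The collision rate $K_n$ equals $\sum_{y\ne0}\Pi_n(y)\P(\tau_y=1)$. Since $\E N_n=u_n$, we have
\begin{equation}\label{eq:balance}
u_n-u_{n+1}=\E(N_n-1)^+-(1-e^{-\lambda})\bigl(p-\P(N_n\ge1)\bigr).
\end{equation}
Let $r_n:=(n/\log^2n)^{1/D}$. The ball of radius $r_n$ contains $o(b_n)$ sites.

For $m<n$, an \emph{$m$-witness} for $(x,n)$ is a path ending at $(x,n)$ that starts either on level $m$ or at a marked vertex on a level in $(m,n]$. One exists with probability $u_{n-m}$. Each $x\in\eta_n$ has an $m$-witness all of whose vertices carry particles, and we always choose witnesses of this kind.

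A witness is certified by finitely many independent finite-valued variables: the orders of the relevant spheres around its vertices, the states that it inspects, and the state and coin at its start if it starts from a mark. Witnesses that have different endpoints and do not touch use disjoint variables. Indeed, they share no vertex, and if one inspected the marked start of the other it would step there. Reimer's inequality \cite{R00} says that, on a finite product space, the probability that events occur on disjoint sets of variables is at most the product of their probabilities. We apply it in a finite box and let the box grow. For distinct $x_1,\dots,x_k$ this gives
\begin{equation}\label{eq:reimer}
\P\bigl((x_1,n),\dots,(x_k,n)\text{ have pairwise non-touching $m$-witnesses}\bigr)\le u_{n-m}^k .
\end{equation}

\begin{lemma}\label{lem:bk}
Let $0\le m<n$ and $K^*:=\max_{m\le t<n}K_t$. Uniformly in $m$ and $y$,
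\[
\Pi_n(y)\le u_{n-m}^2+\begin{cases}C(n/b_n)K^*,&y\ne0,\\ o(n/b_n)K^*+o(n^{-2}),&|y|>r_n.\end{cases}
\]
\end{lemma}

\begin{proof}
On the event $\{0,y\in\eta_n\}$, choose a witness for each point. If they do not touch, apply \eqref{eq:reimer}. Otherwise let $t$ be the last layer in which they touch. Then two distinct particles of $\eta_t$ touch in layer $t$, and their paths go on to $(0,n)$ and $(y,n)$ without touching again. Counting such pairs by Lemma \ref{lem:touch}(i) and translation invariance, we get
\[
\Pi_n(y)\le u_{n-m}^2+\sum_{t=m}^{n-1}(\nu_t*q_{2(n-t-1)})(y),\qquad\nu_t(w):=\sum_{v\ne0}\Pi_t(v)g(v,w).
\]
By Lemma \ref{lem:touch}(ii) and (iii), $\nu_t$ has mass at most $K_t/p$, and $\nu_t(w)\le Ce^{-c|w|}$. The term with $n-t-1=j$ is therefore at most $CK^*(j+1)^{-D/2}$, which proves the first bound.

Let $|y|>r_n$ and $j_0:=r_n^2/\log^2n$. The terms with $j>j_0$ sum to $O(\log\log n)K^*$ if $D=2$ and to $o(1)K^*$ if $D\ge3$. Both are $o(n/b_n)K^*$. For $j\le j_0$, the measures $\nu_t$ and $q_{2j}$ give mass at most $Ce^{-c\log^2n}$ to $\{|w|\ge r_n/2\}$. These terms sum to $o(n^{-2})$.
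\end{proof}

The two-point function is thus bounded in terms of earlier collision rates. In turn it bounds the present collision rate, and the two estimates close.

\begin{lemma}\label{lem:upper}
We have:
\begin{enumerate}
\item[(i)] $K_n\le C/(nb_n)$, and $0\le u_t-u_n\le C(n-t)/(nb_n)$ for $n/2\le t\le n$;
\item[(ii)] $\Pi_n(y)\le Cb_n^{-2}$ for $y\ne0$, and $\Pi_n(y)\le u_n^2+o(b_n^{-2})$ uniformly in $|y|>r_n$;
\item[(iii)] $K_n\le\beta b_nu_n^2/n+o(1/(nb_n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\le s\le S\le n$. Take an ordered pair of distinct particles of $\eta_n$ that $h_n$ sends to $0$. Trace both backward through particles, and stop on level $n+1-s$ or as soon as one of them is marked. If we stop on level $n+1-j$, we obtain two particles whose paths first meet at $(0,n+1)$, and one of them is marked if $j<s$. They determine the original pair. For $y\ne0$, the coin at $(0,t)$ is independent of $\{y\in\eta_t\}$. Hence
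\[
K_n\le\sum_{y\ne0}\Pi_{n+1-s}(y)\P(\tau_y=s)+2\lambda\sum_{1\le j<s}u_{n+1-j}\sum_{y\ne0}\P(\tau_y=j).
\]
Averaging over $s$ gives
\begin{equation}\label{eq:Kupper}
K_n\le\frac1S\sum_{y\ne0}\P(\tau_y\le S)\max_{n-S<t\le n}\Pi_t(y)+2\lambda u_{n-S}V_S .
\end{equation}

Take $S=\lfloor n/4\rfloor$ and bound $\Pi_t$ by Lemma \ref{lem:bk} with $m=\lfloor n/2\rfloor$. Since $V_S\le Cb_n$ and only $o(b_n)$ sites have $|y|\le r_n$, we get
\[
K_n\le\frac C{nb_n}+o(1)\max_{\lfloor n/2\rfloor\le t<n}K_t .
\]
Also $K_t\le\E Z_1^2$ for all $t$, and the assumption $\lambda nb_n\le\Lambda$ passes to smaller $n$. Induction on $n$ gives the bound on $K_n$ in (i). The rest of (i) follows because $0\le u_t-u_{t+1}\le K_t$ by \eqref{eq:dual} and \eqref{eq:balance}.

Lemma \ref{lem:bk} with $m=\lfloor n/2\rfloor$ now gives the first part of (ii). With $m=\lfloor\eps n\rfloor$ it gives $\Pi_n(y)\le u_n^2+(C\eps+o(1))b_n^{-2}$ for $|y|>r_n$. As $\eps>0$ is arbitrary, the second part follows.

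Finally, take $S=\lfloor\eps n\rfloor$ in \eqref{eq:Kupper}. By Lemma \ref{lem:mom}, $V_S/S\sim\beta b_n/n$. So (i) and (ii) give $K_n\le\beta b_nu_n^2/n+(C\eps+o(1))/(nb_n)$, which proves (iii).
\end{proof}

For the matching lower bound we must rule out third particles. We do so by working with particles whose recent past is free of touching, since \eqref{eq:reimer} applies to them directly.

\begin{lemma}\label{lem:lower}
We have $2\,\P(N_n\ge2)\ge\beta b_nu_n^2/n-o(1/(nb_n))$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ and put $R=\lfloor\delta n\rfloor$, $S=\lfloor\delta^4n\rfloor$ and $J=\lfloor\delta^5n\rfloor$. We take $n$ large in terms of $\delta$, and $C$ will not depend on $\delta$. Let $J<s\le J+S$ and $t=n+1-s$.

Call $x\in\eta_t$ \emph{clean} if there is no $t'\in[t-R,t)$ such that a particle of $\eta_{t'}$ flowing to $(x,t)$ touches another particle of $\eta_{t'}$ in layer $t'$. Let $\eta'_t$ be the set of clean particles, $u_t'$ its density and $\Pi'_t$ its two-point function. Particles of $\eta_{t'}$ that touch another have density at most $K_{t'}/p$. So Lemma \ref{lem:upper}(i) shows that $u_t$ and $u'_t$ are both within $C\delta/b_n$ of $u_n$. For distinct $x,y,z$, \eqref{eq:reimer} gives
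\[
\P(x,y\in\eta'_t,\ z\in\eta_t)\le u_R^3\le C\delta^{-3}b_n^{-3}.
\]

Count the ordered pairs in $\eta'_t$ whose paths first meet at $(0,n+1)$ and for which no third particle of $\eta_t$ reaches $(0,n+1)$. This count is at most $2\cdot\one_{\{N_n\ge2\}}$. Therefore
\begin{equation}\label{eq:lower}
2\,\P(N_n\ge2)\ge\sum_{y\ne0}\Pi'_t(y)\P(\tau_y=s)-u_R^3\sum_{y,z}\P(\tau_y=s,\tau_z\le s).
\end{equation}
We average this over $s$. By \eqref{eq:Vn} and Lemma \ref{lem:mom}, the average of the subtracted term is at most $u_R^3\,\E Z_{J+S}^3/S\le C\delta/(nb_n)$.

For the main term, Lemma \ref{lem:touch}(i) gives, for $y\ne0$,
\[
\P(\tau_y=s)\ge\sum_{w\ne0}\bigl(q_{2J}(w-y)-e(y,w)\bigr)\P(\tau_w=s-J),
\]
where $e\ge0$ and $\sum_we(y,w)\le\P(\sigma_y\le J)$. By Lemma \ref{lem:upper}(ii) and \eqref{eq:compare}, the terms involving $e$ contribute at most $Cb_n^{-2}V_J/S\le C\delta/(nb_n)$ to the average.

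To handle the remaining terms, let $\Phi:=q_J*\one_{\eta_t'}$, so that
\[
\E[\Phi(0)\Phi(w)]=\sum_y\Pi'_t(y)\,q_{2J}(w-y).
\]
The term $y=0$ is at most $Cu_tJ^{-D/2}=o(b_n^{-2})$. The terms with $0<|y|\le r_n$ also sum to $o(b_n^{-2})$. Hence Lemma \ref{lem:upper}(ii) gives $\E\Phi(0)^2\le u_t^2+o(b_n^{-2})$. Since $\E\Phi(0)=u_t'$, it follows that $\Var\Phi(0)\le C\delta b_n^{-2}$. By the Cauchy--Schwarz inequality, uniformly in $w$,
\[
\sum_{y\ne0}\Pi'_t(y)\,q_{2J}(w-y)\ge(u_t')^2-\Var\Phi(0)-o(b_n^{-2})\ge u_n^2-C\delta b_n^{-2}.
\]
Finally $\sum_s\sum_{w\ne0}\P(\tau_w=s-J)=V_S$, so the average of \eqref{eq:lower} yields
\[
2\,\P(N_n\ge2)\ge\frac{V_S}S\bigl(u_n^2-C\delta b_n^{-2}\bigr)-\frac{C\delta}{nb_n}.
\]
As $V_S/S\sim\beta b_n/n$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
The subtracted term in \eqref{eq:balance} is $p\lambda+o(1/(nb_n))$. The first term lies between $\P(N_n\ge2)$ and $K_n/2$. Apply Lemmas \ref{lem:upper}(iii) and \ref{lem:lower}.
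\end{proof}

\subsection{The case $d=2$}

Let $\P_z$ be the law of the ancestor process started from the interval $(0,z]$. In this subsection $Z_k$, $A_k$, $A$ and $L$ refer to that process. The size $Z_k$ is a Markov chain, and $Z_k-z$ is the difference of two random walks with step law $q$. By the Cauchy--Schwarz inequality, for all $r$ larger than a constant,
\begin{equation}\label{eq:expmom}
\E_z\exp\bigl(2|Z_k-z|/\sqrt r\bigr)\le C,\qquad k\le2r .
\end{equation}
Let $\zeta:=\min\{k:Z_k=0\}$, which equals $L+1$ when $z\ge1$.

\begin{lemma}\label{lem:time}
If $0<|\phi|\le\pi$ and $0\le\lambda\le c|\phi|^{3/2}$, then $\chi(z):=\E_ze^{i\phi\zeta-\lambda A}$ satisfies $|\chi(z)|\le Ce^{-cz\sqrt{|\phi|}}$ for all $z\ge0$.
\end{lemma}

\begin{proof}
The idea is that about $1/|\phi|$ steps rotate the phase substantially but change the value of $\chi$ very little. Choose an integer $1\le j\le\pi/|\phi|$ with $\cos(j\phi)\le0$. Let $r=Mj$, where $M$ is a large integer, and suppose $\lambda r^{3/2}\le1$. Until $M$ is chosen, $C$ does not depend on it. For $K\ge1$, put $\omega(z):=\min\{e^{z/\sqrt r},K\}$ and $\|\chi\|:=\sup_z\omega(z)|\chi(z)|<\infty$. Since $\omega(z)\le\omega(z')e^{|z-z'|/\sqrt r}$, the bound \eqref{eq:expmom} gives, for $k\le2r$,
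\begin{equation}\label{eq:weight}
\P_z(Z_k=0)\le C/\omega(z),\qquad\bigl(\E_z|\chi(Z_k)|^2\bigr)^{1/2}\le C\|\chi\|/\omega(z).
\end{equation}
By the Markov property,
\begin{equation}\label{eq:markov}
\bigl|\chi(z)-e^{i\phi k}\,\E_z[e^{-\lambda A_k}\chi(Z_k)]\bigr|\le2\,\P_z(Z_k=0).
\end{equation}
The choice of $j$ ensures $|1-e^{i\phi j}\E_ze^{-\lambda A_j}|\ge1$. So \eqref{eq:markov} with $k=j$ gives
\[
|\chi(z)|\le\E_z|\chi(Z_j)-\chi(z)|+C/\omega(z).
\]

Given $Z_j$, run the intervals $(0,z]$ and $(0,Z_j]$ through the same $r$ fresh layers. Call the resulting sizes $Z',Z''$ and the areas $A',A''$. Then $Z'$ and $Z''$ have the laws of $Z_r$ and $Z_{j+r}$ under $\P_z$. Let $\Theta:=1$ if $Z'\ne Z''$, and $\Theta:=\min\{1,\lambda|A'-A''|\}$ otherwise. Applying \eqref{eq:add} to the difference of the two intervals gives
\[
\E\Theta^2\le(\rho_r+\lambda r)\,\E_z|Z_j-z|\le CM^{-1/2}.
\]
Now \eqref{eq:markov} with $k=r$, \eqref{eq:weight} and the Cauchy--Schwarz inequality yield
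\[
\E_z|\chi(Z_j)-\chi(z)|\le\E\bigl[\Theta\,(|\chi(Z')|+|\chi(Z'')|)\bigr]+\frac C{\omega(z)}\le\frac{CM^{-1/4}\|\chi\|+C}{\omega(z)} .
\]
Hence $\|\chi\|\le CM^{-1/4}\|\chi\|+C$. Fix $M$ so that $CM^{-1/4}\le1/2$, and let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L} for $d=2$]
Let $w_k(z):=\E_z[e^{-\lambda A};L=k]$. Use Fourier inversion, with Lemma \ref{lem:time} for $|\phi|\ge C\lambda^{2/3}$ and with $|\chi|\le1$ otherwise. For $z,k\ge1$ this gives
\begin{equation}\label{eq:smooth}
\P_z(L=k)\le Cz^{-2},\qquad|w_{k+1}(z)-w_k(z)|\le C(z^{-4}+\lambda^{4/3}).
\end{equation}
Let $n\ge2$ and $m=\lfloor n/2\rfloor$, and condition on the first $m$ layers. Use \eqref{eq:add} when $0<Z_m\le\delta\sqrt n$ and \eqref{eq:smooth} when $Z_m>\delta\sqrt n$. We get
\[
\P(L=n)\le\rho_m\bigl(\delta\sqrt n\,\P(L=n-m)+C\delta^{-2}n^{-1}\bigr)\le C\delta\,\P(L=n-m)+C\delta^{-2}n^{-3/2}.
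\]
With $\delta$ a small constant, induction gives $\P(L=n)\le Cn^{-3/2}$.

Now let $\lambda=\kappa/\alpha_n$ and $0\le k\le\eps n$. The same splitting gives
\[
|w_{n+k}(1)-w_n(1)|\le\E_1\bigl|w_{n+k-m}(Z_m)-w_{n-m}(Z_m)\bigr|\le C(\kappa)\,n^{-3/2}(\delta+\eps\delta^{-4}).
\]
Take $\delta=\eps^{1/5}$. Then $\alpha_nw_n(1)$ is within $C(\kappa)\eps^{1/5}$ of the average of $\alpha_nw_{n+k}(1)$ over $1\le k\le\eps n$. By Theorem \ref{thm:RSS}, this average tends to
\[
\frac p\eps\int_1^{1+\eps}t^{-3/2}\,\E e^{-\kappa t^{3/2}Y}\,dt .
\]
Letting $\eps\to0$ proves \eqref{eq:laplace}.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:hack}}\label{sec:A}

In this section $B$ ranges over the finite subsets of $\Z^D$ if $d\ge3$, and over the finite intervals if $d=2$. Consider bounded, translation invariant, complex functions $F(B)$ with $F(\varnothing)=0$, under the supremum norm. On this space define
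\[
Q_\theta F(B):=\E\bigl[e^{i\theta A_1(B)}F(\xi_1^B)\bigr],\qquad\text{so that}\qquad
Q_\theta^kF(B)=\E\bigl[e^{i\theta A_k(B)}F(\xi_k^B)\bigr].
\]
Clearly $\|Q_\theta\|\le1$. Twisted operators of this kind are a classical tool for local limit theorems for Markov chains. Here the chain is critical and $B$ is arbitrary, and the estimate we need is the following. Throughout, we write $\ell=\ell(1/|\theta|)$, so that $1\le|\theta|\alpha_\ell\le C$.

\begin{prop}\label{prop:contr}
For $0<|\theta|\le\pi$ and $n\ge0$, we have $\|Q_\theta^n\|\le Ce^{-cn/\ell}$.
\end{prop}

We first deduce the theorem and its corollary.

\subsection{Fourier inversion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P_n(a):=\P(L=n,A=a)$ and $\widehat P_n(\theta):=\E[e^{i\theta A};L=n]$. We claim that
\begin{equation}\label{eq:cf}
\alpha_n|\widehat P_n(\theta)|\le C\exp\bigl(-c\sqrt{\alpha_n|\theta|}\bigr),\qquad n\ge1,\ 0<|\theta|\le\pi .
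\end{equation}
Theorem \ref{thm:L} gives $\P(L=n)\le C/\alpha_n$, and this proves \eqref{eq:cf} when $n<2\ell$.

For $n\ge2\ell$, write $\widehat P_n(\theta)=Q_\theta^{n-\ell}F(\{0\})$ with $F(B):=\E[e^{i\theta A(B)};L(B)=\ell]$. By \eqref{eq:add}, $|F(B)|\le C\,\#B/\alpha_\ell$. Split $F$ according to whether $\#B\le z$ or $\#B>z$. For the first part use $|Q_\theta^\ell F'(\{0\})|\le\rho_\ell\|F'\|$, valid for any $F'$ in our space. This gives
\[
|\widehat P_n(\theta)|\le\frac C{\alpha_\ell}\Bigl(\rho_\ell\,\|Q_\theta^{n-2\ell}\|\,z+\frac{\E Z_{n-\ell}^2}z\Bigr)
\le\frac C{\alpha_\ell}\Bigl(\frac z{b_\ell}e^{-cn/\ell}+\frac{b_n}z\Bigr).
\]
Choosing $z=b_\ell e^{cn/(2\ell)}$ yields $\alpha_n|\widehat P_n(\theta)|\le C(n/\ell)^3e^{-cn/(2\ell)}$. Since $\alpha_n|\theta|\le C(n/\ell)^2$, the claim follows.

By Theorem \ref{thm:L}, $\alpha_n\widehat P_n(t/\alpha_n)\to p\,\E e^{itY}$. Fourier inversion, \eqref{eq:cf} and dominated convergence give \eqref{eq:llt} with $k=0$.

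We turn to \eqref{eq:unif}, which it suffices to prove for integers $k\ge2$. Constants may now depend on $k$. Let $\nabla$ be the backward difference in $a$. By \eqref{eq:cf},
\begin{equation}\label{eq:diff}
|\nabla^jP_n(a)|\le\int_{-\pi}^\pi|\theta|^j|\widehat P_n(\theta)|\,d\theta\le C\alpha_n^{-2-j},\qquad 0\le j\le k .
\end{equation}
Since $P_n$ vanishes on $a\le0$, summing $k$ times gives $P_n(a)\le Ca^k\alpha_n^{-2-k}$. This is the bound with $x^k$.

On $\{L=n\}$ we have $A\le\sum_{j<n}Z_j$. For $j<n$, \eqref{eq:add} and Lemma \ref{lem:mom} give
\[
\E[Z_j^{2k};L=n]\le\E[Z_j^{2k+1}]\,\P(L=n-j)\le Cb_n^{2k}/\alpha_{n-j}.
\]
By Minkowski's inequality and the bound $\alpha_i\ge\alpha_n(i/n)^2$ for $i\le n$,
\[
\E[A^{2k};L=n]\le Cb_n^{2k}\Bigl(\sum_{i=1}^n\alpha_i^{-1/(2k)}\Bigr)^{2k}\le C\alpha_n^{2k-1}.
\]
By \eqref{eq:diff} with $j=1$, we have $P_n(a')\ge P_n(a)/2$ for $a\le a'\le a+cP_n(a)\alpha_n^3$. Hence
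\[
c\,P_n(a)^2\alpha_n^3\le\P(L=n,A\ge a)\le C\alpha_n^{-1}x^{-2k},
\]
which is the bound with $x^{-k}$. This proves \eqref{eq:unif}.

In the limit, \eqref{eq:unif} gives $f(x)\le C\min\{x^k,x^{-k}\}$. To obtain \eqref{eq:llt} for general $k$, use the case $k=0$ for $x\in[\eps,1/\eps]$, and these bounds with $k+1$ for other $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hack}]
With $x_n=a/\alpha_n$ and $t_n=n/\ell(a)$,
\[
\frac{a^2}{\ell(a)}\,\E\bigl[\varphi(L/\ell(a));A=a\bigr]=\frac1{\ell(a)}\sum_{n\ge1}\varphi(t_n)\,x_n^2\,\alpha_n^2P_n(a).
\]
If $t_n\to t\in(0,\infty)$, then $x_n\to t^{-1/H}$ by regular variation. Also $x_n\ge c/t_n$ for $t_n\le1$, and $x_n\le1/t_n$ for $t_n\ge1$. So \eqref{eq:unif} bounds the summand by a constant multiple of $\min\{1,t_n^{-2}\}$. By \eqref{eq:llt} and dominated convergence, the right side tends to
\[
p\int_0^\infty\varphi(t)\,t^{-2/H}f(t^{-1/H})\,dt=pH\,\E\bigl[Y^{1-H}\varphi(Y^{-H})\bigr].
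\]
This proves (i) and (ii). For \eqref{eq:hack}, take $\varphi(t)=t$. In the three cases $\ell(a)$ is asymptotic to $(a/(2\sqrt\pi p\gamma))^{2/3}$, $\sqrt{a\log a/(4\pi p\gamma^2)}$ and $\sqrt{2a/(p\beta)}$, respectively.
\end{proof}

\subsection{Proof of Proposition \ref{prop:contr}}

A set with $O(b_\ell)$ sites is likely to die out within a large multiple of $\ell$ steps. For a larger set, we couple two copies of the ancestor process so that they come to differ in about $b_\ell$ sites, and then run both through the same layers. The difference usually dies out, so the copies end in the same set. Meanwhile it produces a random difference in area of order $1/|\theta|$, and the two phases partly cancel. The next two lemmas supply the coupling and the cancellation.

Put $\Delta(B,B'):=\#(B\triangle B')$ if $d\ge3$, and $\Delta(B,B'):=|\#B-\#B'|$ if $d=2$.

\begin{lemma}\label{lem:couple}
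There is $c_1\in(0,1)$ with the following property. For every large integer $m$ and every $B$ with $\#B\ge m/c_1$, there are $s\ge1$ with $b_s\le m/c_1$ and a coupling of two copies of layers $-1,\dots,-s$, such that the resulting copies $\xi,\xi'$ of $\xi_s^B$ satisfy
\[
\P\bigl(c_1m\le\Delta(\xi,\xi')\le m/c_1\bigr)\ge c_1 .
\]
\end{lemma}

\begin{proof}
Let $d=2$, and take $s=m^2$ and independent copies. By Kolmogorov's inequality, the two ends of the interval stay at distance at least $m$ up to step $s$ with probability at least $1-Cc_1^2$. By Section \ref{sec:anc}, they agree with independent walks outside an event of probability $Cc_1^2+o(1)$. For independent walks, the change in length divided by $m$ is asymptotically normal with variance $2\gamma^2$. The claim follows for small $c_1$.

Let $d\ge3$. By the Paley--Zygmund and Markov inequalities, it suffices to arrange, whenever $\#B\ge Cm$, that
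\[
s\le Cm,\qquad\E\Delta\ge cm,\qquad\E\Delta^2\le Cm^2 .
\]
Call $u\in B$ a \emph{boundary site} if it has a neighbour $u'\notin B$.

\emph{Case 1: $B$ has at least $m$ boundary sites.} Choose a set $U$ of $m$ of them, and take $s=1$. Obtain the second copy $h'$ by resampling only the states on $U$. Let $u\in U$. Suppose that $u$ is open in the first copy and closed in the second, and that $u'$ is open and second in the ordering at $u$. Then $u\in\xi\setminus\xi'$. This event has probability $p^2(1-p)/(2D)$, so $\E\Delta\ge cm$.

If $h(x)\ne h'(x)$, the earlier of these two sites in the ordering at $x$ has different states in the two copies, and so lies in $U$. Hence $\Delta\le\#h^{-1}(U)+\#h'^{-1}(U)$, and $\|\Delta\|_2\le2m\|Z_1\|_2$.

\emph{Case 2: $B$ has fewer than $m$ boundary sites.} We use independent copies and choose $s$ by Fourier analysis. Integrals are over $[-\pi,\pi]^D$ with normalized Lebesgue measure. Put
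\[
\psi(v):=\#\bigl(B\triangle(B+v)\bigr)=2\int|\widehat{\one_B}(\omega)|^2\bigl(1-\cos(\omega\cdot v)\bigr),\qquad
\mathcal E_s:=\int|\widehat{\one_B}(\omega)|^2\min\{1,s|\omega|^2\}.
\]
Then $\mathcal E_1\le C\sum_{|v|=1}\psi(v)\le Cm$ and $\mathcal E_{s+1}\le2\mathcal E_s$. We have $\int|\widehat{\one_B}|^2=\#B$ and $|\widehat{\one_B}|\le\#B$, so at least half of this integral comes from $|\omega|\ge c(\#B)^{-1/D}$. Since $D\ge2$, it follows that $\mathcal E_s\ge c\min\{\#B,s\}$. The first $s\ge1$ with $\mathcal E_s\ge m$ therefore satisfies $s\le Cm$ and $\mathcal E_s\le Cm$. For this $s$,
\[
\E\Delta=\sum_vq_{2s}(v)\psi(v)=2\int|\widehat{\one_B}|^2\bigl(1-\hat q^{\,2s}\bigr)\ge c\,\mathcal E_s\ge cm .
\]

For the second moment, note that $\Delta\le\#(\xi\triangle B)+\#(\xi'\triangle B)$. Each summand has the law of $\sum_x\one_{E_x}$, where $E_x:=\{\one_B(x)\ne\one_B(X_s^x)\}$. By Lemma \ref{lem:touch}(i),
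\[
\P(E_x\cap E_y)\le\P(E_x)\P(E_y)+\P(E_x,\ X^x\text{ and }X^y\text{ touch in the first $s$ layers}).
\]
Condition on the lists inspected by $X^x$, and let $\Gamma_x$ be their total length. By Lemma \ref{lem:touch}(i) again, the expected number of $y\ne x$ whose paths touch $X^x$ may be computed in an independent environment. There, a given vertex is inspected by $1/p$ paths on average, so this number is at most $\Gamma_x/p$. Translation invariance now gives
\[
\E\bigl[\#(\xi\triangle B)^2\bigr]\le\bigl(\E\psi(X_s^0)\bigr)^2+\E\bigl[\psi(X_s^0)(1+\Gamma_0/p)\bigr].
\]
We have $\|\Gamma_0\|_2\le Cs$. Since $\|1-\cos(\omega\cdot X_s^0)\|_2\le C\min\{1,s|\omega|^2\}$, Minkowski's inequality gives $\|\psi(X_s^0)\|_2\le C\mathcal E_s$. Thus $\E\Delta^2\le C(\mathcal E_s^2+s\,\mathcal E_s)\le Cm^2$.
\end{proof}

\begin{lemma}\label{lem:phase}
There are $\eps,c_2\in(0,1)$ such that the following holds for all small $\theta\ne0$, with $m=\lfloor\eps b_\ell\rfloor$. Suppose $c_1m\le\Delta(B,B')\le m/c_1$, and for $d=2$ suppose that $B$ and $B'$ have the same left end. Then
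\[
\bigl|\E e^{i\theta(A(B)-A(B'))}\bigr|\le1-c_2 .
\]
\end{lemma}

\begin{proof}
Let $d\ge3$. The exponential equals $\prod_{x\in B\triangle B'}\zeta_x$, where $\zeta_x=e^{\pm i\theta A(\{x\})}$. Telescoping twice gives
\[
\Bigl|\prod_x\zeta_x-1+\sum_x(1-\zeta_x)\Bigr|\le\sum_{x\ne y}|1-\zeta_x|\,|1-\zeta_y| .
\]
We have $|1-\zeta_x|\le CW_x$, where $W_x:=1-e^{-|\theta|A(\{x\})}$. Consider the particle system with $\lambda=|\theta|$, started on level $-\ell$. Given the layers, distinct vertices $(x,0)$ have disjoint basins. They therefore carry particles independently, with probabilities at least $W_x$. By \eqref{eq:ubound} and Lemma \ref{lem:upper}(ii),
\[
\E W_x\le C/b_\ell,\qquad\E[W_xW_y]\le C/b_\ell^2\quad(x\ne y).
\]
For $\ell\le n\le2\ell$ we have $1\le|\theta|\alpha_n\le C$. Since $Y$ has a density, Theorem \ref{thm:L} gives, for small $\theta$,
\[
\operatorname{Re}\E(1-\zeta_x)\ge\sum_{n=\ell}^{2\ell}\E[1-\cos\theta A;\,L=n]\ge c/b_\ell .
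\]
Put $\delta:=\Delta(B,B')/b_\ell$. We have shown that $\E\prod_x\zeta_x=1-w+O(\delta^2)$, where $\operatorname{Re}w\ge c\delta$ and $|w|\le C\delta$. Its modulus is thus at most $1-c\delta+C\delta^2$. Since $c_1\eps/2\le\delta\le\eps/c_1$, the claim holds for small $\eps$.

Let $d=2$. Then $A(B)-A(B')$ is, up to sign, the area of an interval of length $z=\Delta(B,B')$. We claim that, as $z\to\infty$,
\[
z^{-3}A((0,z])\Rightarrow p\int_0^\infty W_t\,dt,
\]
where $W$ is a Brownian motion with variance $2\gamma^2$, started at $1$ and absorbed at $0$. Write $Z_k$ for the size after $k$ steps, and fix $T$. Up to step $Tz^2$, and while $Z_k>\sqrt z$, the ends agree with independent walks with probability $1-o(1)$. Once $Z_k\le\sqrt z$, this nonnegative martingale stays $o(z)$ in probability. So Donsker's theorem gives $Z_{\lfloor z^2t\rfloor}/z\Rightarrow W_t$ on $[0,T]$. The martingale $A_k-p\sum_{j<k}Z_j$ has variance at most $kz$, and the interval survives $Tz^2$ steps with probability at most $C/\sqrt T$. This proves the claim.

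The limit is not constant, so its characteristic function has modulus less than $1$ on some set $0<|t|\le t_0$. Characteristic functions converge locally uniformly, and $c\eps^3\le|\theta|z^3\le C\eps^3$. Choosing $\eps$ with $C\eps^3\le t_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contr}]
It suffices to find a constant integer $C'$ and, for each $\theta$ and each nonempty $B$, an integer $k\le C'\ell$ such that
\begin{equation}\label{eq:goal}
|Q_\theta^kF(B)|\le1-c\qquad\text{whenever }\|F\|\le1 .
\end{equation}
Indeed, applying \eqref{eq:goal} to $Q_\theta^{C'\ell-k}F$ then gives $\|Q_\theta^{C'\ell}\|\le1-c$.

First let $|\theta|\le\theta_0$, where $\theta_0$ is small enough for both lemmas to apply with $m=\lfloor\eps b_\ell\rfloor$. By Lemma \ref{lem:surv}, there is a constant integer $M$ such that $r=M\ell$ satisfies $\rho_rm/c_1\le c_2/8$. If $\#B<m/c_1$, then $|Q_\theta^rF(B)|\le\rho_r\#B\le1/8$.

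Otherwise take $s$, $\xi$ and $\xi'$ from Lemma \ref{lem:couple}. Since $b_s\le Cb_\ell$, we have $s\le C\ell$. Let $e^{i\varphi}$ and $e^{i\varphi'}$ be the two copies of $e^{i\theta A_s(B)}$. Then
\begin{equation}\label{eq:two}
2\,Q_\theta^{s+r}F(B)=\E\bigl[e^{i\varphi}Q_\theta^rF(\xi)+e^{i\varphi'}Q_\theta^rF(\xi')\bigr].
\end{equation}
Fix an outcome with $c_1m\le\Delta(\xi,\xi')\le m/c_1$. If $d=2$, translate $\xi'$ so that the left ends agree, which does not change $Q_\theta^rF(\xi')$. Run $\xi$ and $\xi'$ through the same fresh layers. With probability at least $1-c_2/8$, the process started from $\xi\triangle\xi'$ is empty after $r$ steps. In that case the two sets agree after $r$ steps, and $A_r(\xi)-A_r(\xi')=A(\xi)-A(\xi')$. Taking expectations over the fresh layers,
\[
\bigl|e^{i\varphi}Q_\theta^rF(\xi)+e^{i\varphi'}Q_\theta^rF(\xi')\bigr|
\le\E\bigl|1+e^{i(\varphi-\varphi')}e^{i\theta(A(\xi)-A(\xi'))}\bigr|+\frac{c_2}4 .
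\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:phase}, the right side is at most $\sqrt{4-2c_2}+c_2/4\le2-c_2/4$. Such outcomes have probability at least $c_1$. So \eqref{eq:two} gives $|Q_\theta^{s+r}F(B)|\le1-c_1c_2/8$.

Finally let $\theta_0\le|\theta|\le\pi$. Choose $u\in B$ with a neighbour $u'\notin B$. Let $E$ be the event that all $2D$ neighbours of $u$ are open on level $0$, that $u'$ is second in the ordering at $(u,-1)$, and that $(u,-1)$ is closed. It has probability $p^{2D}(1-p)/(2D)$ and is independent of the state of $(u,0)$. On $E$, no site other than $u$ inspects $u$ in layer $-1$. Switching $(u,0)$ from closed to open therefore increases $A_1(B)$ by one and adds just $u$ to $\xi_1^B$. Since $(u,-1)$ is closed, $A_2(B)$ increases by exactly one and $\xi_2^B$ is unchanged. Averaging over the state of $(u,0)$ gives
\[
|Q_\theta^2F(B)|\le1-\P(E)\bigl(1-|1-p+pe^{i\theta}|\bigr)\le1-c .
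\]
This proves \eqref{eq:goal} in all cases.
\end{proof}

\end{document}
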